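# The black hole S-matrix by analytic continuation

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the RST model of two-dimensional dilaton gravity, the large-$N$ S-matrix below the threshold of black hole formation is obtained in closed form, for a general incoming flux and with the Hawking back-reaction included. Continued in the strength of the flux, it has a branch point exactly at the threshold. Beyond it $|S|^2=e^{-W}$, where $W$ is an explicit sum over eigenvalues. For macroscopic collapse $W$ approaches the Bekenstein–Hawking entropy. For slow collapse it approaches the total entropy produced during the infall, including that of the Hawking radiation. The outgoing flux is also continued for a general profile. The stable black hole of Amati and Russo results from discarding a term of this continuation which is not real.

## 1. Introduction

If gravitational scattering has an analytic S-matrix, the physics of black holes is encoded in processes too weak to form them. Amati and Russo [1] tested this idea in the RST model [2], where the threshold for collapse is a quantum effect. As no S-matrix was available, they continued the outgoing energy flux, for pulses with a single supercritical interval. They found that small black holes evaporate and large ones become stable, and proposed this as a way to avoid information loss.

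It was not clear that the subcritical regime has an S-matrix at all. Strominger and Thorlacius [3] observed that the RST boundary conditions omit the Schwarzian term of a moving mirror, and apparently do not follow from conventional quantum boundary conditions. Other boundary conditions were therefore studied [3–6]. The closest continuation of an actual amplitude known to us is that of Fitkevich, Levkov and Sibiryakov [7], who used the method of [8]. They found a probability $e^{-S_{BH}}$ for a single point particle in the classical CGHS model with a boundary, without Hawking back-reaction.

Here we construct and continue the S-matrix in the setting of [1] itself. We will see that subcritical RST scattering is a canonical transformation of the Virasoro algebra with central charge $N$. Its generator is an integral of the logarithm of a Fredholm determinant, and can be continued exactly for any profile.

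The tools come from integrable systems. The Riccati form of the boundary equation appears, for the classical model, in [9]. Our spectral problem is that of the Camassa–Holm equation [10], and the maps of section 3.2 are a form of its Bäcklund transformations [11]. Such transformations are known to preserve both Poisson structures of the KdV equation [12]. In finite-dimensional systems they are known to be Hamiltonian flows in their parameter [13].

Section 2 fixes the model, and section 3 gives the subcritical S-matrix. The flux is continued in section 4 and the S-matrix in section 5. Section 6 relates the result to entropy, and section 7 summarizes the picture.

## 2. Semiclassical dilaton gravity

We use the conventions of [1], with $\lambda=1$ and $\kappa=N/48$. Let $x^\pm$ be Kruskal coordinates, $p=\int T_{++}dx^+$, and put $x=x^+$, $y=-(x^-+p)$. The field $\Omega=e^{-2\phi}+2\kappa\phi$ obeys

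$$\partial_x\partial_y\Omega=1,\qquad -\partial_x^2\Omega=\Theta\equiv T_{++}-\frac{\kappa}{x^2},\qquad -\partial_y^2\Omega=\tilde\Theta\equiv T_{--}-\frac{\kappa}{y^2}. \tag{2.1}$$

For matter falling into the linear dilaton vacuum,

$$\partial_x\Omega=y-Y(x),\qquad Y(x)=\frac{\kappa}{x}-\int_x^\infty T_{++}\,dx',\qquad Y_x=\Theta. \tag{2.2}$$

Introduce Minkowski coordinates by $x=e^v$ and $y=\kappa e^{-u}$. The incoming and outgoing fluxes are $t(v)=x^2T_{++}$ and $\tilde t(u)=y^2T_{--}$. A prime denotes a derivative in $v$ or $u$.

We take $t$ smooth, non-negative, not identically zero, and supported in an interval $[v_0,v_1]$ of length $\ell$. The mass is $m=\int t\,dv$. In this normalization time translations are generated by $m/\pi$, the Hawking temperature is $1/2\pi$, the Hawking flux is $\kappa$, and $S_{BH}=2m$.

No black hole forms if $t<\kappa$ everywhere. The RST conditions $\partial_x\Omega=\partial_y\Omega=0$ then hold on the time-like curve $y=Y(x)$. Differentiating the second along this curve gives $\tilde\Theta\Theta=1$. The scattering map is thus

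$$(\tilde t-\kappa)\,du^2=(t-\kappa)\,dv^2,\qquad u=v-\ln\Big(1-\frac{\bar t}{\kappa}\Big),\qquad \bar t(v)=\int_v^\infty e^{v-v'}t(v')\,dv'. \tag{2.3}$$

At large $N$, with $t/\kappa$ fixed, the commutator $i[H,O]$ becomes a Poisson bracket $\{O,H\}$. The Virasoro algebra with central charge $N$ reads

$$\{t,H\}=\pi J\,\frac{\delta H}{\delta t},\qquad J\xi=t'\xi+2t\xi'-2\kappa\xi'''. \tag{2.4}$$

An operator $S=e^{i\Phi[t]}$ acts by $t\to S^\dagger tS$, which is the Hamiltonian flow of $-\Phi$ for unit time. By the S-matrix we always mean this leading-order phase. Our first task is to find a $\Phi$ that produces (2.3).

## 3. Subcritical regime

### 3.1. Commuting charges

For $z>0$ consider the equation $z\psi_{xx}=-\Theta\psi$. With $\psi=x^{1/2}\varphi$ it becomes

$$-\varphi''+\nu^2\varphi=\frac{t}{z}\,\varphi,\qquad \nu=\sqrt{\tfrac14+\tfrac{\kappa}{z}}. \tag{3.1}$$

The solution behaving as $e^{\nu v}$ at $-\infty$ behaves as $a(z)e^{\nu v}$ at $+\infty$. If $t<\kappa$, the corresponding $\psi$ is increasing and convex, so $a>0$.

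We use two standard facts [14]. First, for integrable $t$,

$$\frac{\delta\ln a(z)}{\delta t(v)}=-\frac{g_z(v)}{z}. \tag{3.2}$$

Here $g_z$ is the diagonal of the Green function of $-\partial^2+\nu^2-t/z$, and it tends to $1/2\nu$ at both ends. Second, for $t\ge0$, the Jost–Pais formula gives

$$a(z)=\det(1-A_z),\qquad A_z=t^{1/2}\big[z(-\partial^2+\tfrac14)+\kappa\big]^{-1}t^{1/2},\qquad \mathrm{Tr}\,A_z=\frac{m}{\sqrt{z(z+4\kappa)}}. \tag{3.3}$$

Define $\mathcal L\xi=t'\xi+2(t-\kappa)\xi'$, so that $J=\mathcal L+2\kappa(\partial-\partial^3)$. Since $g_z$ is a product of two solutions of (3.1), it satisfies

$$\mathcal Lg_z=\frac z2\,(g_z'-g_z'''),\qquad\text{hence}\qquad Jg_z=\frac{z+4\kappa}{z}\,\mathcal Lg_z. \tag{3.4}$$

The second identity is the key one. It shows that transporting $t-\kappa$ along $g_z$ *without* a Schwarzian term is the same as transporting $t$ along a multiple of $g_z$ *with* one.

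The charges $m$ and $\ln a(z)$ all commute, by the usual Lenard–Magri argument. Both $\mathcal L$ and $\partial-\partial^3$ are antisymmetric on functions with equal limits at $\pm\infty$ and decaying derivatives. Put $D=\int g_\zeta(g_z'-g_z''')$. Then

$$\frac z2D=\int g_\zeta\,\mathcal Lg_z=-\int g_z\,\mathcal Lg_\zeta=\frac\zeta2D,$$

so $D=0$ for $z\neq\zeta$. By (3.2) and (3.4), $\{\ln a(\zeta),\ln a(z)\}\propto D=0$. Similarly $\{m,\ln a(z)\}\propto\int(g_z'-g_z''')=0$.

### 3.2. The S-matrix

We will show that (2.3) is generated by

$$\boxed{\ \Phi=-\frac1\pi\int_0^\infty H_z\,dz,\qquad H_z=\frac{z}{z+4\kappa}\ln a(z)+\frac{m}{\sqrt{z(z+4\kappa)}}\ } \tag{3.5}$$

To do so we join the identity to (2.3) by an explicit family of maps, and check that the family solves Hamilton's equations.

Let $\psi$ be the solution equal to $x^{\nu+1/2}$ near $x=0$, and define

$$w=\frac{z\psi_x}{\psi}>0,\qquad y_z=Y+w,\qquad b=\kappa+z(\nu+\tfrac12)=z(\nu+\tfrac12)^2.$$

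The Riccati equation $w_x=-\Theta-w^2/z$ gives $\partial_xy_z=-w^2/z<0$. Also $xy_z\to b$ at both ends. Hence $u_z=-\ln(y_z/b)$ is a diffeomorphism of the line, and $u_z-v$ decays exponentially at $\pm\infty$. Define a flux $t_z(u)$ by

$$(t_z-\kappa)\,du_z^2=(t-\kappa)\,dv^2. \tag{3.6}$$

It decays exponentially and is less than $\kappa$, so section 3.1 applies to it.

Consider first the two ends of the family. As $z\to\infty$ we have $\psi\to x$, $w/z\to1/x$ and $b/z\to1$. Thus $u_z\to v$ together with its derivative, and $t_z\to t$.

For $z\to0$, put $q=w/\sqrt z$ and $q_0=\sqrt{-\Theta}$. The Riccati equation becomes

$$(q-q_0)_x=-\frac{q+q_0}{\sqrt z}\,(q-q_0)-(q_0)_x.$$

Before the pulse, $q-q_0=(\sqrt b-\sqrt\kappa)/x=O(\sqrt z)$. Since $q>0$ and $q_0$ is bounded away from zero on compact intervals, $q-q_0$ remains $O(\sqrt z)$ on them. Therefore $y_z\to Y$, $\partial_xy_z\to Y_x$ and $b\to\kappa$. It follows that $t_z\to\tilde t$, locally uniformly.

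Next we compute the dependence on $z$. Differentiating the Riccati equation gives $(\psi^2\partial_zw)_x=\psi_x^2$, so

$$\partial_zy_z=\psi^{-2}\int_0^x\psi_x^2\,dx. \tag{3.7}$$

Regard $\chi=1/\psi$ as a function of $y=y_z$. Then

$$\chi_y=\frac1{w\psi},\qquad z\chi_{yy}=-\frac{z^2\Theta}{w^4}\,\chi=-\frac{t_z-\kappa}{y^2}\,\chi.$$

Hence $\varphi_+=y^{-1/2}/\psi$ solves (3.1) in the variable $u$, with flux $t_z$, and it decays as $u\to+\infty$. The Green function of $t_z$ is therefore

$$g_z=\varphi_+^2\int_{-\infty}^u\frac{du'}{\varphi_+^2}=\frac{z}{y\psi^2}\int_0^x\psi_x^2\,dx=z\,\partial_z\ln y_z.$$

Using $\partial_z\ln b=1/2\nu z$, we obtain

$$\partial_zu_z=\xi(u_z),\qquad \xi=\frac1z\Big(\frac1{2\nu}-g_z\Big).$$

The right-hand side of (3.6) does not depend on $z$, so $\partial_zt_z=-\mathcal L\xi$. On the other hand, by (3.2) and $2\nu z=\sqrt{z(z+4\kappa)}$,

$$\frac{\delta H_z}{\delta t}=\frac1{2\nu z}-\frac{g_z}{z+4\kappa}.$$

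Equation (3.4) and $J1=\mathcal L1$ now give $J\,\delta H_z/\delta t=\mathcal L\xi$. Thus

$$\partial_zt_z=-\frac1\pi\,\{t,H_z\}\Big|_{t_z},\qquad t_\infty=t,\qquad t_0=\tilde t. \tag{3.8}$$

The RST map is the ordered product of these Hamiltonian flows, from $z=\infty$ to $z=0$. The $H_z$ commute, so the ordering is irrelevant and the generator is their integral. This is (3.5), whose convergence is checked in section 5. The branch of $\ln S$ has been fixed by continuity with the trivial scattering at $z=\infty$.

### 3.3. The equivalent mirror

The missing Schwarzian term can be displayed explicitly. For any $z\ne0$, let $\psi$ solve the incoming equation and put $\chi(y)=\psi_x(x)$ along $y=Y(x)$. Then $\chi_y=-\psi/z$, and

$$z\chi_{yy}=-\tilde\Theta\chi. \tag{3.9}$$

For $z>0$, comparing asymptotics shows directly that $a(z)$ is the same for $t$ and $\tilde t$. So RST scattering conserves infinitely many charges.

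Now take $z=-4\kappa$, where (3.1) reads $4\kappa\varphi''=t\varphi$. Let $\varphi=1$ before the pulse. Then $\varphi$ is convex, and $\varphi=C(v-v_*)$ after the pulse, with $C>0$. Define $\eta$ by $\eta'=\varphi^{-2}$, with $\eta=v$ before the pulse. It maps the line onto a half-line $(-\infty,\eta_\infty)$. As it is a ratio of solutions, $t=-2\kappa\,\mathrm{Sch}(\eta,v)$.

By (3.9), a ratio of solutions of the outgoing equation is

$$\tilde\eta=\frac{(\eta\psi)_x}{\psi_x}=\eta+\frac{2}{\varphi(\varphi+2\varphi')},\qquad \frac{d\tilde\eta}{dv}=\frac{1-t/\kappa}{(\varphi+2\varphi')^2}>0.$$

Hence $\tilde t=-2\kappa\,\mathrm{Sch}(\tilde\eta,u)$, and $\tilde\eta$ has the same range as $\eta$. The equation $\eta(F(u))=\tilde\eta(u)$ then defines a diffeomorphism $F$, and the chain rule gives

$$\tilde t(u)=F'^2\,t(F)-2\kappa\,\mathrm{Sch}(F,u). \tag{3.10}$$

The explicit forms of $\varphi$ give $F(u)-u\to2$ at both ends. Any other diffeomorphism satisfying (3.10) differs by a Möbius map preserving the half-line, that is, by a rescaling of $\eta_\infty-\eta$. This would make $F-u$ unbounded.

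The RST flux is therefore exactly that of an ordinary quantum mirror, on a unique trajectory which starts and ends at rest. This does not contradict [3]: the trajectory is not the line $\Omega=\Omega_{\rm cr}$, and it depends non-locally on $t$.

The kernel of $J$ consists of $\varphi^2$ times quadratic polynomials in $\eta$, and all its non-zero elements are unbounded. So no Casimir function can be added to $H_z$ without generating unbounded time shifts.

## 4. Continuation of the outgoing flux

Before continuing $\Phi$, let us carry out the continuation of [1] for a general profile. Below the threshold, (2.3) gives $\tilde t\,du=\kappa\,du-y\,dx$. Since $u-v\to0$ at both ends, the Fourier transform of the flux is

$$\tilde t(\omega)=\int e^{i\omega u}\,\tilde t\,du=\kappa\int dv\,e^{i\omega v}\Big[1-(1-\bar t/\kappa)^{1-i\omega}\Big]. \tag{4.1}$$

Replace $t$ by $\gamma t$. The integral is analytic in $\gamma$ outside the cut $[\kappa/\max\bar t,\infty)$. Its values at $\gamma=1\pm i0$ are

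$$\tilde t_\pm(\omega)=R(\omega)+e^{\mp\pi\omega}B(\omega), \tag{4.2}$$

$$R=\kappa\int dv\,e^{i\omega v}\Big[1-(1-\bar t/\kappa)_+^{1-i\omega}\Big],\qquad B=\kappa\int dv\,e^{i\omega v}\,(\bar t/\kappa-1)_+^{1-i\omega},$$

where $(\cdot)_+$ is the positive part.

To identify $R$, let $X(y)$ be the total length of the set $\{x>0: Y(x)>y\}$, for $y>0$. If the roots of $Y(x)=y$ are listed in increasing order, $X$ is their alternating sum. (The same construction is used for multivalued solutions of conservation laws [15].) The measure $|dX|$ is the image of $dx$ under $Y$. Hence $R$ is the Fourier transform of the real flux

$$\kappa+y^2\,\frac{dX}{dy}. \tag{4.3}$$

For three roots this is the flux that Amati and Russo obtain from a boundary at the apparent horizon. Equation (4.3) extends their prescription to any profile.

The energy radiated in that prescription, and the mass left behind, are

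$$R(0)=\int\min(\bar t,\kappa)\,dv,\qquad m_f=m-R(0)=B(0)=\int(\bar t-\kappa)_+\,dv. \tag{4.4}$$

Their negative-energy burst is the radiation at $y<y_1=\kappa/x_1$, where $x_1=e^{v_1}$. There the branch $x>x_1$ cancels the first term of (4.3), and the remaining energy is

$$-\int_{\{x<x_1,\ 0<Y<y_1\}}Y\,dx\ \ge\ -x_1y_1=-\kappa.$$

In [1] this bound was shown to be optimal for constant fluxes, while only $-\kappa(1+\ln2)$ was obtained for other pulses.

There are two regimes above the threshold. If $\max\bar t<\kappa<\max t$, then $B=0$. A black hole forms, but (4.1) has no singularity. If $\max\bar t>\kappa$, then $B(0)>0$, and (4.2) violates the reality condition $\tilde t(-\omega)=\tilde t(\omega)^*$. The continued energy is still $\tilde t_\pm(0)=m$, but a part $m_f$ of it emerges at times with imaginary part $\pm\pi$. The stable black hole is obtained by discarding this part, which is an additional prescription.

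## 5. The S-matrix above the threshold

Unlike the flux, the phase detects every black hole. Using (3.3) and $\int_0^\infty4\kappa\,z^{-1/2}(z+4\kappa)^{-3/2}dz=2$, we write (3.5) as

$$\Phi[\gamma t]=-\frac{2\gamma m}{\pi}-\frac1\pi\int_0^\infty\frac{z\,dz}{z+4\kappa}\,\mathrm{Tr}\big[\ln(1-\gamma A_z)+\gamma A_z\big]. \tag{5.1}$$

The eigenvalues $\alpha$ of $A_z$ lie in $[0,1/\gamma_c]$, where $\gamma_c=\kappa/\max t$ is the threshold for black hole formation. For $\gamma$ in a compact subset of $\mathbb C\setminus[\gamma_c,\infty)$ we have $|\ln(1-\gamma\alpha)+\gamma\alpha|\le c\,\alpha^2$. Since $\mathrm{Tr}A_z^2\le m^2/z(z+4\kappa)$, the integrand is bounded by $c\,m^2/(z+4\kappa)^2$. So (5.1) converges and is analytic in the cut plane.

Now let $\gamma\to1+i0$, which gives the energy its usual positive imaginary part. The imaginary part of $\ln(1-\gamma\alpha)+\gamma\alpha$ remains uniformly bounded by $c\,\alpha^2$. It tends to $-\pi$ if $\alpha>1$ and to zero if $\alpha<1$. Dominated convergence gives

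$$\mathrm{Im}\,\Phi=\int_0^\infty\frac{z\,n(z)}{z+4\kappa}\,dz,$$

where $n(z)$ is the number of eigenvalues of $A_z$ above 1.

By the Birman–Schwinger principle [14], $n(z)$ is also the number of negative eigenvalues of $z(-\partial^2+\frac14)+\kappa-t$. Equivalently, it counts the eigenvalues $\mu_k>z$ of

$$(t-\kappa)\,\varphi=\mu\,\big(-\varphi''+\tfrac14\varphi\big),\qquad \varphi\in L^2(\mathbb R). \tag{5.2}$$

The borderline case $\alpha=1$ occurs only at the countably many points $z=\mu_k$. We arrive at

$$\boxed{\ |S|^2=e^{-W},\qquad W=2\sum_{\mu_k>0}\sigma(\mu_k),\qquad \sigma(\mu)=\mu-4\kappa\ln\Big(1+\frac{\mu}{4\kappa}\Big)\ } \tag{5.3}$$

The positive $\mu_k$ are the min–max values of

$$\frac{\int(t-\kappa)\varphi^2\,dv}{\int(\varphi'^2+\frac14\varphi^2)\,dv}. \tag{5.4}$$

They exist if and only if $t>\kappa$ somewhere. Thus **$W>0$ exactly when a black hole forms**, and $\gamma_c$ is a true branch point. This includes the intermediate regime, where the continued flux is real and returns all the energy.

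As an example, take the shock-wave limit $t\to m\delta(v)$. Then $\mathrm{Tr}A_z^2\to(\mathrm{Tr}A_z)^2$, so a single eigenvalue survives. It solves $\mu(\mu+4\kappa)=m^2$, and for $m\gg\kappa$

$$W=2m-8\kappa\ln\frac{m}{4\kappa}-4\kappa+O(\kappa^2/m).$$

## 6. The suppression as an entropy

For every incoming flux we will show that

$$2m-8\sqrt{\kappa m\ell}-16\kappa\ln\Big(1+\frac m{4\kappa}\Big)\ \le\ W\ \le\ 2\int\big(\sqrt t-\sqrt\kappa\big)_+^2\,dv, \tag{6.1}$$

and that the upper bound is attained asymptotically by slowly varying fluxes.

For a continuous $V\ge0$ of compact support, let $K_V=V^{1/2}(-\partial^2+\frac14)^{-1}V^{1/2}$, which has trace $\int V$. Writing the Jost–Pais formula in terms of $r=\varphi'/\varphi$ gives

$$\ln\det\Big(1+\frac{K_V}{4\kappa}\Big)=\int\Big(r-\frac12\Big)dv,\qquad r'+r^2=\frac14+\frac V{4\kappa}. \tag{6.2}$$

Here $r=\frac12$ before the support of $V$. The equation implies $r\ge\frac12$ and $r(+\infty)=\frac12$.

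### 6.1. Upper bound

Take $V=(t-\kappa)_+$. By (5.4), the $\mu_k$ are at most the corresponding eigenvalues of $K_V$. Since $\sigma$ is increasing,

$$\frac W2\le\int V\,dv-4\kappa\int\Big(r-\frac12\Big)dv.$$

Now $\sqrt{r^2+r'}\le r+r'/2r$, and the last term integrates to zero. Therefore

$$\int\Big(r-\frac12\Big)dv\ge\int_{t>\kappa}\Big(\sqrt{\frac t{4\kappa}}-\frac12\Big)dv.$$

This gives $W/2\le\int_{t>\kappa}(t-2\sqrt{\kappa t}+\kappa)\,dv$, as claimed. In particular $W\le2m$.

### 6.2. Macroscopic black holes

Let $\mu_k^0$ be the eigenvalues of $K_t$, so that $\sum\mu_k^0=m$. By (5.4), $\mu_k\ge\mu_k^0-4\kappa$ whenever the right-hand side is positive.

Put $s=\mu/4\kappa$. The difference $\mu-\sigma\big((\mu-4\kappa)_+\big)$ equals $4\kappa s$ for $s\le1$, and $4\kappa(1+\ln s)$ for $s>1$. In both cases it is at most $8\kappa\ln(1+s)$. Summing over the $\mu_k^0$ and using (6.2) with $V=t$,

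$$m-\frac W2\le8\kappa\int\beta\,dv,\qquad \beta=r-\frac12\ge0,\qquad \beta'+\beta+\beta^2=\frac t{4\kappa}.$$

Integrating the last equation shows that $\beta$ and $\int\beta^2dv$ are both at most $m/4\kappa$. By the Cauchy–Schwarz inequality, the interval $[v_0,v_1]$ contributes at most $\sqrt{m\ell/4\kappa}$ to $\int\beta\,dv$. After the pulse, $\beta=-[\ln(1+\beta)]'$, which contributes at most $\ln(1+m/4\kappa)$.

This proves the lower bound in (6.1). Consequently $W/S_{BH}\to1$ when $m\gg\kappa(1+\ell)$, uniformly in the shape of the pulse.

### 6.3. Slow collapse

Suppose $t\ge\epsilon>\kappa$ on an interval of length $L$, and restrict (5.4) to functions vanishing outside it. Replacing $t$ by $\epsilon$ gives the eigenvalues $(\epsilon-\kappa)/(k^2+\frac14)$, with $k=\pi j/L$ and $j\ge1$. Comparing the sum with an integral, their contribution to $W/2$ is at least

$$\frac L\pi\int_0^\infty\sigma\Big(\frac{\epsilon-\kappa}{k^2+\frac14}\Big)dk-4\epsilon=L\big(\sqrt\epsilon-\sqrt\kappa\big)^2-4\epsilon.$$

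Contributions from disjoint intervals add.

Apply this to the stretched flux $t(v/\Lambda)$, using a step function that lies below $t$. Let $\Lambda\to\infty$ and then refine the steps. Together with the upper bound, this gives

$$\lim_{\Lambda\to\infty}\frac{W[t(\cdot/\Lambda)]}{\Lambda}=\int_{t>\kappa}\Big[\,2(t-\kappa)+4\kappa-4\sqrt{\kappa t}\,\Big]dv. \tag{6.3}$$

Each term has a thermodynamic meaning. A thermal flux $t$ of $N$ chiral fields has temperature $\frac1{2\pi}\sqrt{t/\kappa}$ and entropy flux $4\sqrt{\kappa t}$. So the first term is the growth of $S_{BH}$, net of evaporation. The second is the entropy carried off by the Hawking radiation. The third subtracts the thermal entropy associated with the infalling flux. Their sum is the rate at which the generalized entropy increases.

## 7. Outlook and discussion

The subcritical RST model has an S-matrix at large $N$, and its continuation can be followed for a general incoming flux. The picture is as follows.

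1) Below the threshold, scattering is canonical and conserves infinitely many charges. Its phase is (3.5), and its flux is that of the mirror (3.10).

2) The phase has a branch point at $\max t=\kappa$, where black holes first form. The flux has one only later, at $\max\bar t=\kappa$.

3) Above the threshold, the continued S-matrix has modulus less than one. The exponent (5.3) is bounded by the entropy produced during the supercritical infall, and equals it in the slow limit.

4) For macroscopic collapse the suppression is $e^{-S_{BH}}$. This extends the law found in [7] for one classical particle to general matter with one-loop back-reaction.

5) The mass of the stable black hole of [1] is given in general by (4.4). It is the energy in the non-real term of the continued flux.

The continuation therefore does not by itself produce a unitary theory above the threshold. If a unitary theory has the continued amplitude as one of its channels, the probability $1-e^{-W}$ must go into others. Our calculation does not determine whether these contain stable objects or only radiation.

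The results on $\Phi$ hold for the semiclassical equations with RST boundary conditions. Reading $e^{-W}$ as a probability relies on the usual large-$N$ correspondence, and we have not constructed the operator $S$ at finite $N$. The conformally invariant conditions of [3,4,6] lead to a different boundary equation, to which section 3 does not apply. It is notable that (6.3) contains the entropy of both the black hole and its radiation, although only processes without black holes entered its derivation.
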